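# Finite type invariants and the hyperbolic volume of homology 3-spheres and knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that finite type invariants bound the hyperbolic volume from below. Let $v_3$ be the volume of the regular ideal tetrahedron. Apart from their degree one parts, the LMO invariants of the hyperbolic rational homology spheres of volume at most $V$ lie in an algebraic set of dimension at most $2V/v_3$. The same holds for the Kontsevich integrals of hyperbolic knots. Hence some nonzero finite type invariant vanishes on all these manifolds or knots, and on them finitely many finite type invariants determine all the others.

Let $D(n)$ be the number of independent additive invariants of degrees $2$ to $n$. The largest volume that polynomials in these invariants can certify lies between $v_3D(n)/2$ and $Cn^2D(n)$. For knots it is therefore $D(n)^{1+o(1)}$, which grows faster than any polynomial in $n$. Finally, for generic highly twisted knots and generic surgeries on them, finite type invariants certify the true volume up to a factor of $20$.

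**Contents**

1. Introduction
2. The LMO invariant and the Kontsevich integral
3. Manifolds and knots of bounded volume
4. On the volume certified in degree $n$
5. Highly twisted knots and their surgeries
6. Dehn fillings and the rational surgery formula
7. Proofs of the finiteness theorems
8. Proof of the estimates on the certified volume
9. Proof of the statement on highly twisted knots
10. Questions

## 1 Introduction

This article is about what the finite type invariants of homology 3-spheres and knots say about hyperbolic geometry.

Kalfagianni constructed hyperbolic knots of arbitrarily large volume whose Vassiliev invariants are trivial up to any given degree [Ka]. So one cannot expect upper bounds on the volume. Lower bounds have been obtained from coefficients of Jones polynomials for special classes, such as alternating and adequate knots [DL, FKP]. They have also been obtained from the growth rate of the whole sequence of Turaev–Viro invariants [DK]. We show that finitely many finite type invariants give lower bounds that hold for all hyperbolic knots and homology spheres, and we determine how large these bounds can be.

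Our starting point is the polynomial behaviour of finite type invariants under Dehn surgery, found by Garoufalidis [Ga] and analysed by Lescop [Les]. We combine its many-variable form, due to Bar-Natan and Lawrence [BL], with the theory of Jørgensen and Thurston, by which the manifolds of bounded volume are fillings of finitely many link exteriors. The comparison between twisting and geometric convergence already appears in the work of Silver–Williams [SW] and Champanerkar–Kofman [CK] on Mahler measures.

Theorem 3.1 says that, at bounded volume, all finite type invariants together depend on a bounded number of parameters. Theorem 3.2 says that finitely many of them then determine all the others.

Theorem 4.1 computes, up to a factor of order $n^2$, the volume that can be certified in degree $n$. It shows that the open problem of counting finite type invariants is, up to this factor, a problem about hyperbolic volume. For homology spheres, its upper bound uses Lescop's formula for algebraically split links.

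Theorem 5.1 shows that the lower bounds have the right order of magnitude for generic twisting of any prime twist-reduced knot diagram, with no condition on the signs of the twists.

These results have two limits. The certifying polynomials are not given explicitly. Also, we do not decide whether finite type invariants distinguish homology spheres or knots. Corollary 3.4 only turns the detection of $S^3$ and of the unknot, among hyperbolic examples, into a statement about volumes.

Sections 3 to 5 contain the statements, and Sections 6 to 9 contain the proofs.

## 2 The LMO invariant and the Kontsevich integral

Manifolds and knots are oriented. Hyperbolic manifolds are complete and of finite volume. Vector spaces, polynomials and algebraic sets are defined over $\mathbb Q$.

### 2.1 Homology spheres

Let $\mathcal A_j^c$ be the space generated by the connected vertex-oriented trivalent graphs with $2j$ vertices, modulo AS and IHX. The theta graph $\theta$ generates $\mathcal A_1^c$.

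Let $Z(M)$ be the LMO invariant of a rational homology sphere $M$, normalized to be multiplicative under connected sum [LMO, BGRT]. The degree $j$ part of $\log Z(M)$ is denoted by $z_j(M)\in\mathcal A_j^c$. It is additive, and it is also the connected part of $Z_j(M)$. The invariant $z_1$ is a multiple of the Casson–Walker invariant.

By Le's theorem [Le], the rational finite type invariants of integral homology spheres are exactly the polynomials in the $z_j$. The Kontsevich–Kuperberg–Thurston invariant used in [Les] generates the same algebra of invariants of integral homology spheres.

For $n\ge2$, set
$$E_n=\bigoplus_{j=2}^n\mathcal A_j^c,\qquad \mathbf z_n=(z_2,\dots,z_n),\qquad D(n)=\dim E_n .$$
We leave out $z_1$ because its surgery formula contains Dedekind sums.

The following bound is known (see [Vo]).

**Lemma 2.1.** $D(n)\ge\lfloor n^2/4\rfloor$.

*Proof:* For even $m\geq 2$, consider the prism with $2m$ vertices. Up to sign, its $sl_N$ weight is the trace of the $m$-th power of the Casimir tensor on $sl_N\otimes sl_N$, namely
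$$(2N)^m+2(N^2-1)N^m+2^{m-1}N^2(N^2-3).$$
This polynomial vanishes to order exactly $2$ at $N=0$. Inserting a bubble in an edge raises the degree by one and multiplies the weight by $\pm2N$. In degree $j$ we thus get $\lfloor j/2\rfloor$ diagrams whose weights vanish to distinct orders. Sum over $j$. ⋄

### 2.2 Knots

Let $\mathcal P_j$ be the primitive part, in degree $j$, of the algebra of chord diagrams. For a knot $K$ in $S^3$, let $z_j(K)\in\mathcal P_j$ be the degree $j$ part of the logarithm of its Kontsevich integral. The framing is zero, and the integral is normalized to be $1$ on the unknot.

The $z_j$ are additive. The rational Vassiliev invariants are exactly the polynomials in them [BN]. Set
$$E'_n=\bigoplus_{j=2}^n\mathcal P_j,\qquad \mathbf z_n=(z_2,\dots,z_n),\qquad D'(n)=\dim E'_n .$$
Dasbach proved that $D'(n)\ge e^{c\sqrt n}$ for every $c<\pi\sqrt{2/3}$ and all large $n$ [Da].

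## 3 Manifolds and knots of bounded volume

**Theorem 3.1.** Let $V>0$ and $n\ge2$.

(a) The points $\mathbf z_n(M)$, for the hyperbolic rational homology spheres $M$ of volume at most $V$, lie in an algebraic subset of $E_n$ of dimension at most $2V/v_3$.

(b) The points $\mathbf z_n(K)$, for the hyperbolic knots $K$ of volume at most $V$, lie in an algebraic subset of $E'_n$ of dimension at most $2V/v_3-2$.

The bounds on the dimension do not depend on $n$.

**Theorem 3.2.** For every $V$ there is an integer $n(V)$ with the following properties.

(a) Let each of $M$ and $M'$ be either $S^3$ or a hyperbolic rational homology sphere of volume at most $V$. If $z_j(M)=z_j(M')$ for $1\le j\le n(V)$, then $Z(M)=Z(M')$.

(b) Let each of $K$ and $K'$ be either the unknot or a hyperbolic knot of volume at most $V$. If $z_j(K)=z_j(K')$ for $2\le j\le n(V)$, then $K$ and $K'$ have the same Kontsevich integral.

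Both theorems are proved in Section 7.

For integral homology spheres, $Z$ determines the quantum invariants of all simple Lie algebras [KLO, HL]. So at bounded volume, finitely many finite type invariants determine all these quantum invariants.

**Corollary 3.3.** For every $V$ there is a finite type invariant of integral homology spheres that vanishes on all the hyperbolic ones of volume at most $V$, but not on all hyperbolic ones. The same holds for Vassiliev invariants of knots.

*Proof:* Choose $n$ with $D(n)>2V/v_3$. By Theorem 3.1, a nonzero polynomial $P$ on $E_n$ vanishes at $\mathbf z_n(M)$ whenever $M$ is hyperbolic of volume at most $V$. By the upper bound of Theorem 4.1 below, $P\circ\mathbf z_n$ does not vanish on all hyperbolic homology spheres. The proof for knots is the same. ⋄

For example, apply Theorem 3.1(b) to the Conway coefficients $c_2,\dots,c_{2g}$. It gives a nonzero polynomial $P_g$ such that every hyperbolic knot with $P_g(c_2,\dots,c_{2g})\ne0$ has volume greater than $v_3(g+1)/2$.

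**Corollary 3.4.** Consider the hyperbolic knots whose rational Vassiliev invariants agree with those of the unknot up to degree $n$. The infimum of their volumes tends to infinity with $n$ if and only if no hyperbolic knot has the Kontsevich integral of the unknot. The same holds for hyperbolic homology spheres, $S^3$ and the LMO invariant.

*Proof:* A hyperbolic knot with trivial Kontsevich integral bounds all these infima. Conversely, if they are all smaller than $V$, apply Theorem 3.2 with $n=n(V)$. ⋄

## 4 On the volume certified in degree $n$

Let $V(n)$ be the infimum of the numbers $V$ such that the points $\mathbf z_n(M)$, for the hyperbolic integral homology spheres of volume at most $V$, are Zariski dense in $E_n$. Define $V'(n)$ in the same way for hyperbolic knots.

Thus, for $V<V(n)$, there is a nonzero polynomial $P$ on $E_n$ such that every hyperbolic homology sphere satisfies
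$$P(\mathbf z_n(M))\neq0\ \Longrightarrow\ \operatorname{vol}(M)>V .$$
For $V>V(n)$ there is no such polynomial.

**Theorem 4.1.** There is a constant $C$ such that, for all $n\ge2$,
$$\frac{v_3}{2}D(n)\le V(n)\le Cn^2D(n)\qquad\text{and}\qquad \frac{v_3}{2}D'(n)\le V'(n)\le Cn^2D'(n).$$
In particular:

- $V(n)\ge \frac{v_3}{2}\lfloor n^2/4\rfloor$;
- $V'(n)\ge e^{c\sqrt n}$ for every $c<\pi\sqrt{2/3}$ and all large $n$;
- $\log V'(n)/\log D'(n)$ tends to $1$.

The lower bounds follow from Theorem 3.1, and the three consequences follow from Section 2. The upper bounds are proved in Section 8.

## 5 Highly twisted knots and their surgeries

A *twist region* of a link diagram is a maximal row of bigons, or a crossing adjacent to no bigon.

A diagram is *prime* if every simple closed curve that meets it transversally in two points, away from the crossings, bounds a disk without crossings. It is *twist-reduced* if every simple closed curve that meets it only in two crossings, passing between opposite faces at each, bounds a row of bigons between these crossings.

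A *template* is a connected, prime, twist-reduced diagram with $t\ge2$ twist regions, each containing at least two crossings. For $N\in\mathbb Z^t$, let $K_N$ be obtained by inserting $N_i$ full twists in the $i$-th region.

**Theorem 5.1.** Fix a template that represents a knot and has $t$ twist regions. There are an integer $n$ and nonzero polynomials $Q(N)$ and $R(N,p,q)$ with the following properties.

(a) Suppose that $Q(N)\neq0$. Then $K_N$ is hyperbolic. Every hyperbolic knot $K'$ whose Jones polynomial agrees with that of $K_N$ to order $n$ at $1$ satisfies
$$\operatorname{vol}(K')>\frac{v_3}{2}(t+1)>\frac1{20}\operatorname{vol}(K_N).$$

(b) Suppose that $p$ and $q$ are coprime and that $R(N,p,q)\ne0$. Then $p/q$-surgery on $K_N$ gives a hyperbolic rational homology sphere $M$. Every hyperbolic rational homology sphere $M'$ with $\mathbf z_n(M')=\mathbf z_n(M)$ satisfies
$$\operatorname{vol}(M')>\frac{v_3}{2}(t-1)>\frac1{20}\operatorname{vol}(M).$$

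This theorem is proved in Section 9.

For a hyperbolic knot $K$, let $B(K)$ be the infimum of the volumes of the hyperbolic knots with the same Jones polynomial. Then $B(K)\le\operatorname{vol}(K)$ always. By (a), $\operatorname{vol}(K)<20B(K)$ for the generic knots of every template. This is a coarse volume estimate of the kind sought in [FKP], although $B$ is not given by a formula.

## 6 Dehn fillings and the rational surgery formula

### 6.1 Hyperbolic manifolds

We use four known results.

**(H1)** [Th], [BP, Chapter E]. For every hyperbolic manifold $X$, there is a finite set $\mathcal S_X$ of slopes on its cusps with the following property. Filling a nonempty set of cusps along slopes outside $\mathcal S_X$ gives a hyperbolic manifold of smaller volume.

**(H2)** [Th], [BP, Chapter E]. Every sequence of distinct hyperbolic manifolds of volume at most $V$ has a subsequence obtained by filling a fixed set of cusps of a single hyperbolic manifold of volume at most $V$. The filling slopes eventually leave every finite set.

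**(H3)** [Ad2]. A hyperbolic manifold with $k$ cusps has volume at least $kv_3$.

**(H4)** [Ad1], [Pu], [La, Appendix]. Add an unknotted circle around each of the $t$ twist regions of a template. The resulting *augmented link* is hyperbolic, and its volume is at most $10v_3(t-1)$.

### 6.2 Finite type invariants of fillings

Let $L$ be a link in $S^3$ with components $L_1,\dots,L_r$. Let $K$ be either empty or one further component. Give $L_i$ the surgery coefficient $p_i/q_i$, and let $M$ be the result of the surgery on $L$.

Let $\Lambda$ be the linking matrix of $L$, with diagonal entries $p_i/q_i$. Let $U$ be the Zariski open subset of the $2r$-dimensional space of the $(p_i,q_i)$ defined by
$$q_1\cdots q_r\ne0,\qquad\det\Lambda\ne0 .$$

**Proposition 6.1.** There are regular maps $f_j$ on $U$, for $j\geq2$, with the following property at every integer point of $U$ where each $p_i$ is coprime to $q_i$.

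- If $K$ is empty, then $z_j(M)=f_j(p,q)$.
- If $K$ is a knot and $M\cong S^3$, then $z_j(K\subset M)=f_j(p,q)$.

*Proof:* Colour $L_i$ by $x_i$. Let $Y$ be the wheeled Kontsevich integral of the zero-framed link $L\cup K$, with the struts that have both ends on $L$ removed. Let $\Omega(x/q)$ be the wheels element with each leg weighted by $1/q$.

The main theorem of Bar-Natan and Lawrence [BL] states that, when $K$ is empty,
$$Z(M)=e^{c\theta}\Big\langle \exp\Big(-\frac12\sum_{i,k}(\Lambda^{-1})_{ik}\,(x_i\frown x_k)\Big),\ Y\cdot\prod_i\Omega(x_i/q_i)\Big\rangle. \tag{6.2}$$
Here $x_i\frown x_k$ is a strut, and the bracket glues all the legs coloured by the $x_i$. The rational number $c$ involves a signature and Dedekind sums.

Their proof attaches a chain of integrally framed unknots to each $L_i$, and performs the Århus integral over the colours of these chains. This replaces the integral framing of $L_i$ by $p_i/q_i$ and the factor $\Omega(x_i)$ by $\Omega(x_i/q_i)$, up to closed diagrams. The other components play no role in that computation. When $K$ is present and is not integrated, the Århus integral computes the invariant of the pair $(M,K)$ [BGRT]. So in that case the bracket in (6.2) is the wheeled invariant of the pair, up to a factor made of closed diagrams. When $M\cong S^3$, this invariant is the wheeled Kontsevich integral of $K\subset M$, with some framing.

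Every connected diagram occurring in $Y\cdot\prod_i\Omega(x_i/q_i)$ has a trivalent vertex or a leg on $K$. The gluing preserves the number of trivalent vertices and the number of legs on $K$. So only finitely many diagrams contribute to each degree of the bracket. Its coefficients are therefore polynomials in the $(\Lambda^{-1})_{ik}$ and the $1/q_i$.

If $K$ is empty, take the logarithm, and note that $e^{c\theta}$ only affects $z_1$. If $K$ is a knot, discard the diagrams with a closed component, take the logarithm, and discard the strut that records the framing. The $z_j(K\subset M)$ are then obtained by unwheeling and subtracting the value on the unknot. These operations are polynomial in each degree. ⋄

## 7 Proofs of the finiteness theorems

**Lemma 7.1.** For every $V$ there are finitely many hyperbolic manifolds $X$ of volume at most $V$ with the following property. Every hyperbolic manifold of volume at most $V$ is obtained from one of them by filling some cusps, possibly none, along slopes outside $\mathcal S_X$.

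*Proof:* Enumerate the hyperbolic manifolds of volume at most $V$ as $X_1,X_2,\dots$. Suppose that no initial segment suffices. For each $s$, choose $M_s$ that is not obtained in the required way from $X_1,\dots,X_s$.

The $M_s$ take infinitely many values. By (H2), infinitely many of them are fillings of a single $X_a$ along slopes outside $\mathcal S_{X_a}$. This is impossible for $s\ge a$. ⋄

**Lemma 7.2.** For every $V$ there are finitely many varieties $U_a$, of dimension at most $2V/v_3$, and regular maps $f_{a,j}\colon U_a\to\mathcal A_j^c$ with the following property. For every hyperbolic rational homology sphere $M$ of volume at most $V$, there are $a$ and $x\in U_a$ such that
$$z_j(M)=f_{a,j}(x)\quad\text{for all } j\ge2 .$$
The same holds for hyperbolic knots, with values in $\mathcal P_j$ and dimension at most $2V/v_3-2$.

*Proof:* Let $X$ be one of the manifolds of Lemma 7.1, and let $k$ be its number of cusps. By (H3), $k\le V/v_3$.

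Present $X$ as the exterior of a $k$-component link $L'$ in the manifold obtained by integral surgery on a link $L''$ of $S^3$. The closed fillings of $X$ are the surgeries on $L'\cup L''$ in which the coefficients of $L''$ are fixed. A component with $q_i=0$ can be deleted, which leaves finitely many sublinks to consider. For a rational homology sphere, $\det\Lambda\ne0$. So Proposition 6.1 applies to each sublink, with at most $2k$ free parameters.

Now let $K$ be a hyperbolic knot of volume at most $V$. Its complement is obtained from one of the manifolds $X$ by filling all cusps but one, along slopes outside $\mathcal S_X$. Filling the last cusp along the meridian of $K$ gives $S^3$, which is not hyperbolic. By (H1), this meridian belongs to $\mathcal S_X$.

Hence there are finitely many possibilities for the pair formed by $X$ and the oriented meridian. For each pair that occurs, choose one corresponding knot $K_0$. Then $X$ is the exterior of a link $K_0\cup L$ in $S^3$, where $L$ has $k-1$ components. Every other knot with the same pair is the image of $K_0$ under a surgery on $L$ that gives $S^3$. Proposition 6.1 applies to the sublinks of $L$, with at most $2(k-1)$ parameters. ⋄

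*Proof of Theorem 3.1:* Take the union of the Zariski closures of the images of the maps $(f_{a,2},\dots,f_{a,n})$. ⋄

*Proof of Theorem 3.2:* Add to the $U_a$ one point that represents $S^3$, or the unknot. For each pair $(a,b)$, consider the sets
$$\{(x,y)\in U_a\times U_b\ :\ f_{a,j}(x)=f_{b,j}(y)\ \text{ for } 2\le j\le n\}.$$
They are Zariski closed and decrease with $n$, so they are eventually constant. Choose $n(V)\geq2$ beyond which this holds for all the finitely many pairs, in both the closed case and the knot case. ⋄

## 8 Proof of the estimates on the certified volume

We first obtain Zariski density from connected sums of $D(n)$ or $D'(n)$ small pieces. We then deform these sums into hyperbolic examples inside a single template.

### 8.1 Plats and connected sums

Let $m\ge3$, and let $h\ge3$ be odd. Consider $2m$ vertical strands, closed at the top and at the bottom by arcs joining the strands $2i-1$ and $2i$. Insert $h$ rows of boxes:

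- in the odd rows, the boxes lie on the pairs of strands $(2i,2i+1)$;
- in the even rows, they lie on the pairs $(2i-1,2i)$.

Each box holds an integral number of half twists. We call such a diagram an *$(m,h)$-plat*. It has fewer than $mh$ boxes.

Suppose that every box holds at least two half twists, of either sign. Then no two faces share two edges, and no two boxes have the same pair of side faces. So the plat is a template whose twist regions are the boxes. Consequently, every plat can be turned into a template by adding full twists in its boxes.

Any permutation of the strands can be realized by a braid with $O(m)$ rows, by odd–even transposition sorting.

**Lemma 8.1.** Let $E$ be a vector space of dimension $D$. Let $\mathcal F$ be a family of polynomial maps from affine spaces to $E$. Assume that every nonzero linear form on $E$ is nonconstant along some member of $\mathcal F$. Then there are $F_1,\dots,F_D\in\mathcal F$ such that the map $F_1(x_1)+\dots+F_D(x_D)$ has Zariski dense image.

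*Proof:* By hypothesis, the vectors $dF_x(a)$, for all $F\in\mathcal F$ and all $x$ and $a$, span $E$. Choose $D$ of them that form a basis. The corresponding sum has surjective differential at one point. ⋄

### 8.2 Knots

Vassiliev invariants are polynomials in the numbers of full twists inserted in the boxes [Tr]. Indeed, finite differences in these numbers are values on singular knots.

Take $m=2n$. Put one half twist in each box of the first row, and nothing elsewhere. This plat represents the unknot.

Let a chord diagram with $j\le n$ chords be given. Mark points on $2j$ distinct strands below the first row, and pair them according to the diagram. Insert in succession:

1. a braid $\beta$ that brings the paired strands side by side;
2. $N_1,\dots,N_j$ full twists on these $j$ pairs;
3. the braid $\beta^{-1}$.

This defines a family of knots in an $(m,h)$-plat with $h=O(n)$. The map $\mathbf z_n$ is polynomial on it.

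Let $w$ be a nonzero linear form on $E'_n$. The invariant $w\circ\mathbf z_n$ has some exact degree $j\le n$, so its weight system is nonzero on some chord diagram with $j$ chords. Up to sign, this value is the alternating sum of $w\circ\mathbf z_n$ over $N\in\{0,1\}^j$ in the corresponding family. So $w$ is nonconstant on that family, and Lemma 8.1 applies.

Place the $D'(n)$ plats given by the lemma side by side. Join neighbouring plats by one half twist in the first row. Since $m$ is even, all the blocks receive the same orientation pattern, and the result is the connected sum of the $D'(n)$ knots.

We obtain a plat with $t=O(n^2D'(n))$ boxes. By additivity, the polynomial map that sends the numbers of full twists in all its boxes to $\mathbf z_n$ has Zariski dense image.

By (H1) and (H4), the knot is hyperbolic of volume less than $10v_3t$ when all these numbers are large in absolute value. Such integer points are Zariski dense in the parameter space. Hence $V'(n)\le10v_3t$. ⋄

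### 8.3 Homology spheres

Let $\Gamma$ be a connected trivalent graph without loops, with $2j$ vertices, where $2\le j\le n$. Define a $3j$-component link $L_\Gamma$ as follows. Take the boundaries of disjoint bands, one for each edge of $\Gamma$. At each vertex, link the three incident bands by a Borromean tangle.

This link is algebraically split. Its triple Milnor number is $\pm1$ on the three edges at a vertex, and is $0$ on all other triples.

It can be drawn as a plat with $m=6j$ and $h=O(j)$. Use one top arc for each half-edge. Insert the Borromean pure braid at each vertex, permute the bands, and join them in pairs at the bottom.

For $q\in\mathbb Z^{3j}$, let $M_\Gamma(q)$ be the homology sphere obtained by surgery on $L_\Gamma$ with coefficients $1/q_i$. By [Les, Theorem 5.1], every finite type invariant is a polynomial of bounded degree in each $q_i$. So $\mathbf z_n(M_\Gamma(q))$ is a polynomial in $q$.

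We now use Lescop's formula for algebraically split links [Les, Theorem 4.3], which holds for the LMO invariant in this setting, as noted there. Consider the alternating sum of $Z_i(M_\Gamma(q))$ over $q\in\{0,1\}^{3j}$. It vanishes for $i<j$. For $i=j$, it is a sum over the trivalent graphs $\Gamma'$ whose edges are labelled bijectively by the components of $L_\Gamma$. The coefficient of a connected $\Gamma'$ is the product of the Milnor numbers at its vertices.

Suppose that this product is nonzero. Then each vertex of $\Gamma'$ carries the labels of a vertex of $\Gamma$. Two vertices with the same labels would form a theta component. So, if $\Gamma'$ is connected, each vertex of $\Gamma$ occurs exactly once, and $\Gamma'=\Gamma$. It follows that
$$\sum_{q\in\{0,1\}^{3j}}(-1)^{|q|}z_i(M_\Gamma(q))=\begin{cases}0&\text{if } i<j,\\ \pm[\Gamma]&\text{if } i=j.\end{cases}$$

Let $w$ be a nonzero linear form on $E_n$. Let $j$ be the largest degree in which it is nonzero, and choose $\Gamma$ of degree $j$ with $w([\Gamma])\ne0$. The displayed formula shows that $w$ is nonconstant on the family $M_\Gamma(q)$.

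By Lemma 8.1 and additivity, there is a split union $L$ of $D(n)$ links $L_\Gamma$ such that the values of $\mathbf z_n$ on the $1/q$-surgeries on $L$ are Zariski dense in $E_n$. Since these values are polynomial in $q$, this remains true if we require all $q_i$ to be nonzero.

Draw $L$ by placing the plats side by side, and insert four empty rows after each row. The plat has $t=O(n^2D(n))$ boxes. Every box now has a twin, that is, another box involving the same components of $L$.

Let $L_N$ be obtained by adding $N_b$ full twists in each box $b$. The linking numbers of $L_N$ are linear in $N$. Let $H$ be the subspace on which they all vanish. Because of the twins, no coordinate $N_b$ vanishes identically on $H$.

For integer points $N\in H$ and $q$, let $M(N,q)$ be obtained by surgery on $L_N$ with coefficients $1/q_i$. It is an integral homology sphere.

Choose $N^0\in\mathbb Z^t$, with all $N^0_b\ne0$, such that $L_{N^0}$ is a template. Then $M(N,q)$ is a surgery on the augmented link of $L_{N^0}$. The coefficient of the circle $b$ is $-1/(N_b-N_b^0)$. The coefficient of the $i$-th component is $(1+q_i\varphi_i(N))/q_i$, where $\varphi_i$ is an affine function with integer coefficients.

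By Proposition 6.1, $\mathbf z_n(M(N,q))$ is a rational function of $(N,q)$. This function is regular, and computes $\mathbf z_n$, at all integer points with $q_i\ne0$ and $N_b\ne N_b^0$ for all $i$ and $b$. These include the points $(0,q)$ with all $q_i\neq 0$.

By (H1) and (H4), $M(N,q)$ is hyperbolic of volume less than $10v_3t$ when all $|N_b|$ and $|q_i|$ are large. Such integer points are Zariski dense in the product of $H$ with the space of the $q_i$.

Let $P$ be a polynomial on $E_n$ that vanishes on all these hyperbolic manifolds. Its composite with the above rational function is then zero. So $P$ vanishes at all the points $\mathbf z_n(M(0,q))$ with nonzero $q_i$. These are Zariski dense, and hence $P=0$. Therefore $V(n)\le10v_3t$, and Theorem 4.1 is proved. ⋄

## 9 Proof of the statement on highly twisted knots

Fix a template as in Theorem 5.1. We first show that the Jones polynomial depends on all the twisting parameters independently. The expansion in idempotents that we use is that of [CK].

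### 9.1 The state graph

Replace each twist region by two arcs that turn back at its two ends. This gives a collection of $v$ disjoint circles. Let $G$ be the graph with these circles as vertices, and with one edge for each twist region, joining its two turn-backs. Loops are allowed.

**Lemma 9.1.** If $a\in\mathbb R^t$ has sum zero over every circuit of $G$, then $a=0$.

*Proof:* The graph $G$ is connected. Consider a minimal edge cut with $r$ edges. Each of its two sides gives a connected subset of the sphere, made of circles and of axes of twist regions. A boundary component of a regular neighbourhood of one side separates it from the other. This curve meets the template only by passing across the $r$ twist regions of the cut, and it can be pushed through one crossing in each.

The case $r=1$ is excluded because the template is prime. The case $r=2$ is excluded because it is twist-reduced. So $G$ is $3$-edge-connected.

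If $e$ is a loop, then $a_e=0$. Otherwise, Menger's theorem gives two edge-disjoint paths $P_1$ and $P_2$ in $G-e$ between the ends of $e$. The sets $e\cup P_1$ and $e\cup P_2$ are circuits, and $P_1\cup P_2$ is an edge-disjoint union of circuits. Thus
$$2a_e=a(e\cup P_1)+a(e\cup P_2)-a(P_1\cup P_2)=0. \qquad ⋄$$

### 9.2 The Jones polynomial

Write the Jones polynomial $J(K_N)$ in the Kauffman variable $A$, and set $A=e^x$. Its Taylor coefficients in $x$ are Vassiliev invariants, so they are polynomials in $N$.

**Lemma 9.2.** For $n$ large enough, the map that sends $N$ to the Taylor coefficients of $J(K_N)$ of order at most $n$ has an image of dimension $t$.

*Proof:* Set $\delta=-A^2-A^{-2}$. In the Temperley–Lieb algebra of a twist region, let $e$ be the turn-back, and put $\pi_0=e/\delta$ and $\pi_2=1-\pi_0$. A half twist is $A\pi_2-A^{-3}\pi_0$, and a full twist is $A^2\pi_2+A^{-6}\pi_0$.

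For $S\subset\{1,\dots,t\}$, let $b_S$ be the bracket of the diagram with $\pi_2$ in the regions of $S$ and $\pi_0$ in the others. The writhe of $K_N$ is affine in $N$. Therefore
$$\delta\,J(K_N)=\sum_S u_S\,b_S\,A^{\ell_S(N)}, \tag{9.3}$$
where $u_S$ is a signed power of $A$ that does not depend on $N$. The $\ell_S$ are integral linear forms with
$$\ell_S(N)-\ell_\emptyset(N)=8\sum_{i\in S}N_i .$$

We have $b_\emptyset=\delta^{v-t}$. Let $S$ be a circuit of length $s$, and expand each $\pi_2$ as $1-e/\delta$. Let $T\subset S$ be the set of regions where the identity is chosen. If $T\neq S$, then $T$ is a forest, and the resulting state has $v-|T|$ circles. If $T=S$, it has $v-s+2$ circles, by planarity. Summing over $T$ gives
$$b_S=\delta^{v-t}(\delta^2-1)\neq0 .$$

Formula (9.3) makes sense for real $N$. Choose $N$ such that $1,N_1,\dots,N_t$ are linearly independent over $\mathbb Q$. Suppose that the derivatives at $N$ of all the Taylor coefficients vanish in a direction $a\in\mathbb R^t$. Then
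$$\sum_S\ell_S(a)\,u_S\,b_S\,e^{x\ell_S(N)}=0 .$$
The numbers $\ell_S(N)$ are distinct modulo $\mathbb Z$. So the exponentials $e^{x\ell_S(N)}$ are linearly independent over the rational functions of $e^x$.

Hence $\ell_S(a)=0$ for $S=\emptyset$ and for every circuit $S$. By Lemma 9.1, $a=0$. So finitely many Taylor coefficients already have a differential of rank $t$ at $N$. ⋄

*Proof of Theorem 5.1(a):* Take $n\geq2$ as in Lemma 9.2, and set $V=v_3(t+1)/2$. The Taylor coefficients of order at most $n$ are polynomial functions of $\mathbf z_n$. By Theorem 3.1(b), their values on the hyperbolic knots of volume at most $V$ lie in an algebraic set of dimension at most $t-1$.

By Lemma 9.2, some polynomial vanishing on this set has a nonzero pull-back $Q(N)$. If $Q(N)\neq0$, no hyperbolic knot of volume at most $V$ has the same coefficients as $K_N$.

Multiply $Q$ by finitely many factors $N_i-k$, to exclude the exceptional slopes of the augmented link. By (H1) and (H4), $K_N$ is then hyperbolic, with $\operatorname{vol}(K_N)<10v_3(t-1)$. ⋄

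### 9.3 Surgeries

Let $J_K(\lambda,y)$ be the coloured Jones function of a zero-framed knot $K$. It is normalized to equal $\sinh(\lambda y/2)/\sinh(y/2)$ on the unknot. Its coefficient of $y^k$ is an odd polynomial in $\lambda$ of degree at most $k+1$ [BNG], and the coefficients of that polynomial are Vassiliev invariants.

Let $M$ be obtained by $p/q$-surgery on $K$. Applying the $sl_2$ weight system $W$ to (6.2) gives Rozansky's formula [Ro]:
$$W(Z(M))=e^{c'y}\;p\,\Big[\exp\Big(-\frac{q}{py}\,\partial_\lambda^2\Big)J_K\Big](1/p,\,y), \tag{9.4}$$
where $c'$ is a rational number.

*Proof of Theorem 5.1(b):* Take $K=K_N$, and let $n$ be as above. For $2\le k\le n$, consider the coefficient of $y^k$ in the logarithm of (9.4). It is a linear function of $z_k(M)$, and it does not involve $c'$. Because $J_K$ is odd in $\lambda$ and satisfies the above degree bound, this coefficient is a polynomial in
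$$N,\qquad u=q/p,\qquad s=1/p .$$

Regard $u$ and $s$ as independent variables, and specialize them to $(u,s)=(0,2)$. We get the coefficients of $\log\big(J_{K_N}(2,y)/2\big)$. Up to a series independent of $N$ and a rescaling of the variable, this is the logarithm of the Jones polynomial of $K_N$. The Taylor coefficients of orders $0$ and $1$ of the Jones polynomial of a knot are constant. So, by Lemma 9.2, our polynomial map in $(N,u,s)$ has an image of dimension at least $t$.

Set $V=v_3(t-1)/2$. By Theorem 3.1(a), the values of the same coefficients on the hyperbolic rational homology spheres of volume at most $V$ lie in an algebraic set of dimension at most $t-1$. Some polynomial vanishing on this set therefore has a nonzero pull-back in $(N,q/p,1/p)$.

Clear the denominators of this pull-back. Multiply it by $pq$, and by finitely many factors $N_i-k$ and $q-k$ that exclude the exceptional slopes of the augmented link. This defines $R$.

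If $R(N,p,q)\ne0$, then $M$ is a hyperbolic rational homology sphere with $\operatorname{vol}(M)<10v_3(t-1)$, by (H1) and (H4). Moreover, no hyperbolic rational homology sphere of volume at most $V$ has the same value of $\mathbf z_n$. ⋄

## 10 Questions

Can the integer $n(V)$ of Theorem 3.2 be bounded effectively?

Can the factor $n^2$ be removed from Theorem 4.1?

Are the values of $\mathbf z_n$ on graph homology spheres Zariski dense for every $n$? If they are, the hyperbolic volume cannot be replaced by the simplicial volume in Corollary 3.3.

Is the LMO invariant finite-to-one on the hyperbolic homology spheres of volume at most $V$? For knots, Theorem 3.2 and the volume conjecture would imply that the Vassiliev invariants of degree at most $n(V)$ are finite-to-one at volume at most $V$.
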